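\documentclass[10pt,reqno,oneside]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\d}{{\mathrm d}}
\newcommand{\im}{{\mathrm i}}
\newcommand{\e}{{\mathrm e}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[Optimal stability of the inverse nonlinear Fourier transform]{On the optimal stability of the inverse $SU(2)$ nonlinear Fourier transform and of phase factors in quantum signal processing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how sensitive the $SU(2)$ nonlinear Fourier coefficients of a function $b$ with $|b|\leq 1-\eta$ are to perturbations of $b$ in $L^2$. The best Lipschitz constant into $\ell^\infty$ is exactly $1/(\eta(2-\eta))$; the previous bound was $1.6\,\eta^{-3}$. For polynomials of large degree $d$, the best Lipschitz constant into $\ell^2$ has the exact order $\eta^{-1}\sqrt{\ln(1/\eta)}\,\ln d$, uniformly as $\eta\downarrow0$.
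\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec:1}
The subject of this paper is the recovery of a sequence $\psi\in\ell^2(\mathbb{Z})$, $|\psi_n|<\frac{\pi}{2}$, from the entry $b$ of its nonlinear Fourier transform
\begin{equation}\label{e:1}
G(z)=\begin{pmatrix}a&b\\-b^*&a^*\end{pmatrix}=\prod_{n\in\mathbb{Z}}T_n(z),\qquad
T_n(z)=\exp\begin{pmatrix}0&\psi_nz^n\\-\bar\psi_nz^{-n}&0\end{pmatrix}\equiv\begin{pmatrix}c_n&s_nz^n\\-\bar s_nz^{-n}&c_n\end{pmatrix}.
\end{equation}
Here $z$ lies on the unit circle $\T$, which carries normalized Lebesgue measure, and $g^*(z)=\overline{g(1/\bar z)}$. The index increases from left to right, and the product converges in $L^2(\T)$, cf. \cite{Ts,AMT}. We call $b$ a Szeg\H{o} function if $|b|\leq1$ and $\ln(1-|b|^2)\in L^1(\T)$. By \cite{ALMTW}, every Szeg\H{o} function arises in \eqref{e:1} from exactly one sequence $\psi=\psi(b)$ for which $a^*$ is outer.

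Much of the interest in the map $b\mapsto\psi(b)$ comes from quantum signal processing (QSP) \cite{LC,L}. If $b$ is real valued and even, $b(\e^{2\im\theta})=f(\cos\theta)$, then $\psi(b)$ is real and even, and $(\psi_n)_{n\geq0}$ are the phase factors of the circuit which implements $f$, see \cite{AMT,ALMTW}. (Those papers multiply both $\psi$ and $b$ by $\im$, which is immaterial.) The Lipschitz constants of $b\mapsto\psi(b)$ are thus the condition numbers of phase factor finding. Bounds were obtained in \cite{DLNW} for $b$ small in the Wiener algebra, and in \cite{AMT} for $\|b\|_\infty<2^{-1/2}$. For an arbitrary margin $\eta$ one has the following result.

\begin{theo}[\cite{ALMTW}, Theorem 1]\label{theo:old}
Let $0<\eta<\frac12$. If $b,\tilde b$ are real, even and bounded by $1-\eta$, then
\begin{equation}\label{e:2}
\|\psi(b)-\psi(\tilde b)\|_{\ell^\infty}\leq1.6\,\eta^{-3}\|b-\tilde b\|_2.
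\end{equation}
\end{theo}

This leaves two questions: what is the true dependence on $\eta$, and what happens if $\ell^\infty$ is replaced by $\ell^2$, the norm suggested by Plancherel's theorem? To answer the first, let $\rho$ be the hyperbolic distance in the Beltrami--Klein model of the unit disk. Its line element is
\begin{equation}\label{e:3}
\frac{|\d u|^2}{1-|u|^2}+\frac{(\Re\bar u\,\d u)^2}{(1-|u|^2)^2}\ \leq\ \frac{|\d u|^2}{(1-|u|^2)^2},
\end{equation}
its geodesics are straight segments, and $\rho(u,\tilde u)=|\artanh u-\artanh\tilde u|$ for real $u,\tilde u$. Since $\rho(0,u)=\artanh|u|$, the Szeg\H{o} functions are precisely those with $\rho(0,b)\in L^1(\T)$.

\begin{theo}\label{theo:1}
For any two Szeg\H{o} functions $b,\tilde b$,
\begin{equation}\label{e:4}
\|\psi(b)-\psi(\tilde b)\|_{\ell^\infty}\leq\int_\T\rho(b,\tilde b).
\end{equation}
In particular, if $0<\eta<1$ and $|b|,|\tilde b|\leq1-\eta$, then
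\begin{equation}\label{e:5}
\|\psi(b)-\psi(\tilde b)\|_{\ell^\infty}\leq\frac{\|b-\tilde b\|_1}{\eta(2-\eta)}\leq\frac{\|b-\tilde b\|_2}{\eta(2-\eta)}.
\end{equation}
The constants in \eqref{e:4} and, for every $\eta$, in both bounds \eqref{e:5} are best possible, already for real even functions.
\end{theo}

Observe that \eqref{e:4} needs no margin at all.\smallskip

The second question arose in the numerical analysis of QSP, see \cite{L} and the account in \cite{AMO}. For polynomials of degree $d$, \eqref{e:2} gives an $\ell^2$ bound with constant $\mathcal{O}(\eta^{-3}\sqrt d)$, and Lipschitz estimates with degree dependent constants are also given in \cite{NSYL}. In the opposite direction, \cite{AMO}, Theorem 3, states that no single $L^2\to\ell^2$ constant serves all data with outer $a^*$. That statement gives no rate and does not prescribe the margin. Put
\begin{equation*}
\Lambda(d,\eta)=\sup\frac{\|\psi(b)-\psi(\tilde b)\|_{\ell^2}}{\|b-\tilde b\|_2},
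\end{equation*}
where the supremum is over complex polynomials $b\neq\tilde b$ of degree at most $d$ which are bounded by $1-\eta$ on $\T$. Our second result gives the order of $\Lambda$ in both parameters.

\begin{theo}\label{theo:2}
There is an absolute constant $C$ such that, for all $d\geq0$ and $0<\eta<1$,
\begin{equation}\label{e:6}
\Lambda(d,\eta)\leq\frac{C}{\eta}\sqrt{\ln\frac{\e}{\eta}}\,\ln(d+2).
\end{equation}
Given $\eta_0\in(0,1)$, there are positive $c=c(\eta_0)$ and $d_0=d_0(\eta_0)$ such that
\begin{equation}\label{e:7}
\Lambda(d,\eta)\geq\frac{c}{\eta}\sqrt{\ln\frac{\e}{\eta}}\,\ln(d+2)\qquad\text{for}\quad0<\eta\leq\eta_0,\quad d\geq d_0\,\eta^{-9}.
\end{equation}
\end{theo}

The logarithm persists under the symmetry of QSP. Let $\Lambda_{\rm sym}(d,\eta)$ be the same supremum taken over real even trigonometric polynomials of degree at most $d$.

\begin{prop}\label{prop:sym}
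For every fixed $\eta\in(0,1)$, the ratio $\Lambda_{\rm sym}(d,\eta)/\ln d$ stays between two positive constants as $d\to\infty$.
\end{prop}

Hence the phase factors are not a Lipschitz function of the target from $L^2$ to $\ell^2$ on any ball $\|b\|_\infty\leq\varepsilon$, however small. The loss, on the other hand, is only logarithmic in the degree.

\begin{rem}
The examples behind \eqref{e:7} have real coefficients but are not real valued on $\T$. We do not determine the joint order of $\Lambda_{\rm sym}$ in $d$ and $\eta$, nor the order of $\Lambda$ for $d<d_0\eta^{-9}$. The upper bound \eqref{e:6} applies in both cases.
\end{rem}

\subsection{Outline of the paper}
In Section \ref{sec:2} we compute the differential of $b\mapsto\psi(b)$ exactly and integrate it to obtain Theorem \ref{theo:1}. The formula is a discrete counterpart of the squared eigenfunction expansions of \cite{K}, and we verify it by an infinitesimal dressing transformation, cf. \cite{STS}. In Section \ref{sec:3} we estimate the differential in $\ell^2$ by induction on the length of the arc which supports the perturbation. This gives \eqref{e:6}. Section \ref{sec:4} contains the lower bounds. They come from a logarithmic nonlinear phase, an effect also used in the counterexamples of \cite{KPV,MTT}. Here it has to be followed uniformly while its coefficient grows like $\ln(1/\eta)$. The required scattering data are computed in Appendix \ref{appA}.

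\section{Improving \eqref{e:2} by dressing techniques}\label{sec:2}
We use the following standard facts, cf. \cite{Ts,AMT,NSYL}. The transform \eqref{e:1} is a bijection from sequences supported in $[0,d]$ onto pairs of polynomials $a^*,b$ of degree at most $d$ with $aa^*+bb^*=1$ and $a^*(0)>0$. Moreover $a^*(0)=\prod c_n$. By the Fej\'er--Riesz theorem, if $b$ is a polynomial of degree at most $d$ with $\|b\|_\infty<1$, then $\psi(b)$ is therefore supported in $[0,d]$, and $a^*$ has no zeros in $|z|\leq1$. Shifting $\psi$ multiplies $b$ by a power of $z$ and leaves $a$ unchanged, so trigonometric polynomials are covered as well.

\subsection{A differential identity}
Fix such a polynomial $b$, and let $g$ be any polynomial of degree at most $d$. Introduce the Hermitian matrix function
\begin{equation}\label{p:1}
\Phi=\begin{pmatrix}\tau&g/a^*\\g^*/a&-\tau\end{pmatrix},\qquad\tau=\frac{\Re(\bar bg)}{|a|^2},\qquad z\in\T,
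\end{equation}
and put $Y_0=\Phi$ and $Y_{n+1}=T_n^{-1}Y_nT_n$ for $0\leq n\leq d$. Comparing the entries of $\Phi G$ and $GY_{d+1}$, and using $2\tau aa^*=gb^*+bg^*$, one finds
\begin{equation}\label{p:2}
Y_{d+1}=G^{-1}\Phi G=\begin{pmatrix}-\tau&g/a\\g^*/a^*&\tau\end{pmatrix}.
\end{equation}

\begin{prop}\label{prop:diff}
The map $b\mapsto\psi(b)$ is smooth on the set of polynomials of degree at most $d$ with $\|b\|_\infty<1$. The derivative of $s_n$ in the direction $g$ is
\begin{equation}\label{p:3}
\dot s_n=\frac{c_n}{2}\big(y_n^-+y_n^+\big),\qquad y_n^-=\int_\T z^{-n}(Y_n)_{12},\quad y_n^+=\int_\T z^{-n}(Y_{n+1})_{12}.
\end{equation}
\end{prop}

\begin{proof}
We take \eqref{p:3} as the definition of a variation $\dot s$, and show that the induced variation of $b$ is $g$.

For real $r$, let $H_r$ act on matrix functions by multiplying the $k$-th Fourier coefficient by $\sgn k$ in the diagonal entries, by $\sgn(k-r)$ in the $(1,2)$ entry and by $\sgn(k+r)$ in the $(2,1)$ entry. Here $\sgn0=0$. With $D=\operatorname{diag}(z,1)$ we have $T_n=D^nU_nD^{-n}$ for a constant unitary $U_n$, and $H_nY=D^nH_0(D^{-n}YD^n)D^{-n}$. Since $H_0$ commutes with constant matrices,
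\begin{equation}\label{p:4}
(H_nY_n)T_n=T_n(H_nY_{n+1}).
\end{equation}
Put $X_n=\frac12H_{n-\frac12}Y_n$ and $J_n^\pm=\Bigl(\begin{smallmatrix}0&y_n^\pm z^n\\-\overline{y_n^\pm}z^{-n}&0\end{smallmatrix}\Bigr)$. Because the $Y_n$ are Hermitian,
\begin{equation*}
2X_n=H_nY_n+J_n^-,\qquad2X_{n+1}=H_nY_{n+1}-J_n^+.
\end{equation*}
Hence, by \eqref{p:4},
\begin{equation}\label{p:5}
X_nT_n-T_nX_{n+1}=\tfrac12\big(J_n^-T_n+T_nJ_n^+\big)=\begin{pmatrix}w_n&\dot s_nz^n\\-\overline{\dot s_n}z^{-n}&\bar w_n\end{pmatrix},\qquad w_n=-\tfrac12\big(\bar s_ny_n^-+s_n\overline{y_n^+}\big).
\end{equation}
Integrating the $(1,1)$ entry of $Y_nT_n=T_nY_{n+1}$ gives $2w_n=c_n\int_\T(Y_{n+1}-Y_n)_{11}$, which is real. Therefore $w_n=-\Re(\bar s_n\dot s_n)/c_n$. This is the variation of $c_n=(1-|s_n|^2)^{1/2}$, so \eqref{p:5} is the variation of $T_n$. The product rule now telescopes to
\begin{equation*}
\dot G=X_0G-GX_{d+1}.
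\end{equation*}
As $a^*$ has no zeros in $|z|\leq1$, the function $g/a^*$ has only frequencies $k\geq0$, and $g/a$ has only frequencies $k\leq d$. By \eqref{p:1} and \eqref{p:2},
\begin{equation*}
(X_0)_{12}=\frac{g}{2a^*},\qquad(X_{d+1})_{12}=-\frac{g}{2a},\qquad(X_0)_{11}=(X_{d+1})_{22}.
\end{equation*}
Consequently $\dot b=(X_0)_{11}b+(X_0)_{12}a^*-a(X_{d+1})_{12}-b(X_{d+1})_{22}=g$.

Thus the differential of $(s_0,\ldots,s_d)\mapsto b$ is onto, and hence invertible, both spaces having real dimension $2d+2$. The inverse function theorem provides a smooth local inverse. It coincides with $b\mapsto s(b)$, since the absence of zeros of $a^*$ in $|z|\leq1$ is an open condition.
\end{proof}

If $\psi_n=r\e^{\im\phi}$, then $s_n=\e^{\im\phi}\sin r$ and $|\dot s_n|^2/c_n^2=\dot r^2+\dot\phi^2\tan^2r\geq|\dot\psi_n|^2$. So \eqref{p:3} yields
\begin{equation}\label{p:6}
|\dot\psi_n|\leq\tfrac12\big(|y_n^-|+|y_n^+|\big).
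\end{equation}

\subsection{Proof of inequalities \eqref{e:4} and \eqref{e:5}}
The eigenvalues of $\Phi(z)$ are $\pm(\tau^2+|g|^2/|a|^2)^{1/2}$. By \eqref{e:3}, their modulus is the hyperbolic length of the vector $g(z)$ at the point $b(z)$. Each $Y_n(z)$ is unitarily equivalent to $\Phi(z)$, so its entries are bounded by this length. Let $b,\tilde b$ be trigonometric polynomials of supremum norm less than one, and integrate \eqref{p:6} along $(1-t)b+t\tilde b$. For each $z$ this path is a geodesic, and \eqref{e:4} follows.

Now let $b$ be a Szeg\H{o} function. Taking Fej\'er means of $\lambda b$ and letting $\lambda\uparrow1$, we find trigonometric polynomials $b_j$ with $\|b_j\|_\infty<1$ and $\int_\T\rho(b_j,b)\to0$. The general case of \eqref{e:4} is then a consequence of the next lemma. Its proof is a variant of the uniqueness argument for the Riemann--Hilbert factorization in \cite{ALMTW}.

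\begin{lem}
For every $n$ we have $\psi_n(b_j)\to\psi_n(b)$.
\end{lem}

\begin{proof}
By shifting we may take $n=0$. Since $-\ln|a|=\ln\cosh\rho(0,b)$, we have $\ln|a_j|\to\ln|a|$ in $L^1$. The outer functions $a_j^*$ therefore converge to $a^*$ inside the disk, hence weakly in $L^2$. Also $b_j\to b$ in $L^2$, so that $\|a_j\|_2\to\|a\|_2$ and $a_j\to a$ in $L^2$.

Let $(\alpha,\beta)$ and $(\gamma,\kappa)$ be the first rows of $\prod_{k<0}T_k$ and $\prod_{k\geq0}T_k$ for the sequence $\psi(b)$. Then
\begin{equation}\label{p:7}
\alpha=a\gamma^*+b\kappa^*,\qquad\beta=b\gamma-a\kappa,\qquad\alpha^*,\ \gamma^*,\ \kappa,\ z^{-1}\beta^*\in H^\infty.
\end{equation}
Moreover $\gamma^*(0)=\prod_{k\geq0}c_k\geq a^*(0)$ and $\kappa(0)/\gamma^*(0)=s_0/c_0$.

Any solution of the real linear system \eqref{p:7} satisfies $a^*(|\gamma|^2+|\kappa|^2)=\alpha^*\gamma^*-\beta^*\kappa$. Since $a^*$ is outer, the bounded real function $|\gamma|^2+|\kappa|^2$ lies in $H^\infty$. It therefore equals the constant $\alpha^*(0)\gamma^*(0)/a^*(0)$. In particular a solution with $\gamma^*(0)=0$ vanishes.

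Every weak limit point of the quadruples $(\alpha_j,\beta_j,\gamma_j,\kappa_j)$ attached to $b_j$ solves \eqref{p:7}, and its value of $\gamma^*(0)$ is at least $a^*(0)>0$. So it is a positive multiple of $(\alpha,\beta,\gamma,\kappa)$. Hence $\kappa_j(0)/\gamma_j^*(0)\to s_0/c_0$, which is the claim.
\end{proof}

Finally, \eqref{e:5} follows from \eqref{e:4} and \eqref{e:3}, because $1-(1-\eta)^2=\eta(2-\eta)$.

\subsection{Optimality of the constants}
Let $\sigma_1=\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$. The map $G\mapsto\sigma_1G^{-1}\sigma_1$ reverses products and sends the first row $(a,b)$ to $(a,b^*)$. Applied to \eqref{e:1}, it shows that
\begin{equation}\label{p:8}
\text{the sequence $(\bar\psi_{-n})$ has the transform $(a,b^*)$.}
\end{equation}

\begin{lem}\label{lem:centre}
If $b$ is a real valued Szeg\H{o} function, then $\sin\psi_0(b)=\tanh\int_\T\artanh b$.
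\end{lem}

\begin{proof}
By \eqref{e:4} it suffices to treat trigonometric polynomials with $\|b\|_\infty<1$. By \eqref{p:8} and uniqueness, $\psi_{-n}=\bar\psi_n$. Hence $G\sigma_1=G_-T_0\sigma_1G_-^{-1}$, where $G_-=\prod_{k<0}T_k$.

For real valued $g$, formula \eqref{p:1} reads $\Phi=g(1-b^2)^{-1}G\sigma_1$. The two matrices entering \eqref{p:3} at the site $0$ are thus $g(1-b^2)^{-1}T_0\sigma_1$ and $g(1-b^2)^{-1}\sigma_1T_0$. Therefore
\begin{equation*}
\dot s_0=(1-s_0^2)\int_\T\frac{g}{1-b^2},
\end{equation*}
and it remains to integrate along $tb$, $0\leq t\leq1$.
\end{proof}

Take $0<\lambda<1-\eta$, $b=\lambda\sgn\Re z$ and $\tilde b=\tanh(\artanh b+t)$. As $t\downarrow0$, Lemma \ref{lem:centre} gives $\psi_0(\tilde b)-\psi_0(b)\sim t$. On the other hand $\rho(b,\tilde b)=t$, and $|\tilde b-b|\sim(1-\lambda^2)t$ uniformly almost everywhere. Letting $\lambda\uparrow1-\eta$ completes the proof of Theorem \ref{theo:1}.

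\section{Deriving \eqref{e:6} by commutator techniques}\label{sec:3}
In this section $|X|$ is the Hilbert--Schmidt norm, $\langle X,Y\rangle=\tr(Y^\dagger X)$, and $C$ denotes absolute constants. It is convenient to work with a continuous variable.

Let $P(x)$, $0\leq x\leq N$, be a measurable family of orthogonal projections of rank one in $\mathbb{C}^2$, and define $R(x,\zeta)$ by
\begin{equation}\label{t:1}
R'=\im\zeta RP,\qquad R(0,\zeta)=I.
\end{equation}
A prime denotes $\partial/\partial x$. The matrix $R$ is unitary for real $\zeta$. We assume that, for some $v\geq1$,
\begin{equation}\label{t:2}
\|R(N,\zeta)\|_{\rm op}\geq\e^{-v},\qquad\Im\zeta>0.
\end{equation}
For compactly supported $\Phi,\Xi\in L^2(\mathbb{R};\mathbb{C}^{2\times2})$ set
\begin{equation*}
M_\Phi(x)=\int R(x,\theta)^{-1}\Phi(\theta)R(x,\theta)\,\d\theta,\qquad\mathcal{Q}(\Phi,\Xi)=\int_0^N\big\langle[P,M_\Phi],[P,M_\Xi]\big\rangle\,\d x.
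\end{equation*}
Let $B(y)$ be the least constant such that $\mathcal{Q}(\Phi,\Phi)\leq B(y)^2\|\Phi\|_2^2$ whenever $\Phi$ is supported in an interval of length $y$. For such $\Phi$, \eqref{t:1} and the Cauchy--Schwarz inequality give
\begin{equation}\label{t:3}
M_\Phi'=-\im[P,M_{\theta\Phi}],\qquad|M_\Phi|\leq\sqrt y\,\|\Phi\|_2,\qquad B(y)\leq\sqrt{Ny}.
\end{equation}

We may always centre the interval at the origin. Indeed, for real $\theta_0$ put $R_0=R(\cdot,\theta_0)$. Then $R(\cdot,\theta_0+\zeta)R_0^{-1}$ solves \eqref{t:1} with $R_0PR_0^{-1}$ in place of $P$, and it satisfies \eqref{t:2}. This change conjugates $M_\Phi$ by $R_0$, and so leaves $\mathcal{Q}$ and $B$ unchanged.

\subsection{Oscillation of the projections}
Condition \eqref{t:2} at height $y$ controls the oscillation of $P$ on the scale $1/y$. This is an elementary $SU(2)$ analogue of the entropy estimates of Bessonov and Denisov \cite{BD}.

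\begin{lem}\label{lem:osc}
For each $y>0$ there is an absolutely continuous family $\Pi(x)$ of orthogonal projections of rank one such that
\begin{equation*}
\int_0^N|P-\Pi|^2\,\d x\leq\frac{2v}{y},\qquad\int_0^N|\Pi'|^2\,\d x\leq2vy.
\end{equation*}
\end{lem}

\begin{proof}
By \eqref{t:2} there is a unit vector $u_0$ for which $u(x)=R(x,\im y)^\dagger u_0$ satisfies $|u(N)|\geq\e^{-v}$. We have $u'=-yPu$. With $p=u/|u|$ this gives
\begin{equation*}
(\ln|u|)'=-y|Pp|^2,\qquad p'=-y(I-pp^\dagger)Pp.
\end{equation*}
Hence $y\int_0^N|Pp|^2\d x\leq v$. The projection $\Pi=I-pp^\dagger$ satisfies $|P-\Pi|^2=2|Pp|^2$ and $|\Pi'|^2=2|p'|^2\leq2y^2|Pp|^2$.
\end{proof}

\subsection{Commutator estimate and induction on scales}
The point of the next estimate is that $B(y)$ enters only to the first power.

\begin{lem}\label{lem:comm}
If $\Phi,\Xi$ are supported in $[-\frac y2,\frac y2]$ and $\|\Phi\|_2=\|\Xi\|_2=1$, then
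\begin{equation*}
\big|\mathcal{Q}(\theta\Phi,\Xi)-\mathcal{Q}(\Phi,\theta\Xi)\big|\leq y\big(9\sqrt v\,B(y)+4\big).
\end{equation*}
\end{lem}

\begin{proof}
Put $Z=[M_\Phi,M_\Xi^\dagger]$. We have $\langle X,[P,Y]\rangle=\langle[P,X],Y\rangle=\tr(P[X,Y^\dagger])$. So \eqref{t:3} gives
\begin{equation*}
\mathcal{Q}(\theta\Phi,\Xi)-\mathcal{Q}(\Phi,\theta\Xi)=\im\int_0^N\tr(PZ')\,\d x.
\end{equation*}
With $\Pi$ from Lemma \ref{lem:osc}, an integration by parts yields
\begin{equation}\label{t:4}
\int_0^N\tr(PZ')\,\d x=\int_0^N\tr\big((P-\Pi)Z'\big)\,\d x-\int_0^N\tr(\Pi'Z)\,\d x+\tr(\Pi Z)\Big|_0^N.
\end{equation}
By \eqref{t:3}, both $M_\Phi$ and $M_\Xi$ are bounded by $\sqrt y$, and their derivatives have $L^2$ norm at most $\frac y2B(y)$. Thus $|Z|\leq2y$ and $\|Z'\|_2\leq2y^{3/2}B(y)$.

Next, split $M_\Phi(x)$ and $M_\Xi(x)$ into their diagonal and off-diagonal parts in an eigenbasis of $P(x)$. The off-diagonal part of a matrix $M$ has norm $|[P,M]|$, and the diagonal parts commute. Hence
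\begin{equation*}
|Z|\leq2\sqrt y\,\big(|[P,M_\Phi]|+|[P,M_\Xi]|\big),\qquad\|Z\|_2\leq4\sqrt y\,B(y).
\end{equation*}
The three terms in \eqref{t:4} are therefore at most $2y\sqrt{2v}\,B(y)$, $4y\sqrt{2v}\,B(y)$ and $4y$ in modulus.
\end{proof}

\begin{prop}\label{prop:bessel}
For all $y>0$ we have $B(y)\leq C\sqrt v\,\ln(2+Ny)$.
\end{prop}

\begin{proof}
We use a localization of IMS type, cf. \cite{CFKS}. Fix a smooth real function $\vartheta$ which equals $0$ on $(-\infty,-\frac14]$ and $\frac\pi2$ on $[\frac14,\infty)$. The quotient below is smooth on $\mathbb{R}^2$. After a cutoff and a Fourier expansion,
\begin{equation*}
\frac{1-\cos(\vartheta(t)-\vartheta(\tilde t))}{t-\tilde t}=\sum_{j,l\in\mathbb{Z}}k_{jl}\,\e^{\im(jt-l\tilde t)}\quad\text{for }|t|,|\tilde t|\leq\tfrac12,\qquad\sum_{j,l}|k_{jl}|\leq C.
\end{equation*}
Let $\Phi$ be supported in $[-\frac y2,\frac y2]$ with $\|\Phi\|_2=1$. Put
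\begin{equation*}
\Phi^{\rm c}=\Phi\cos\vartheta(\theta/y),\qquad\Phi^{\rm s}=\Phi\sin\vartheta(\theta/y),\qquad\Phi_j=\e^{\im j\theta/y}\Phi.
\end{equation*}
The form $\mathcal{Q}$ is a double integral in $(\theta,\tilde\theta)$ with a bounded kernel, so
\begin{equation*}
\mathcal{Q}(\Phi,\Phi)=\mathcal{Q}(\Phi^{\rm c},\Phi^{\rm c})+\mathcal{Q}(\Phi^{\rm s},\Phi^{\rm s})+\frac1y\sum_{j,l}k_{jl}\Big(\mathcal{Q}(\theta\Phi_j,\Phi_l)-\mathcal{Q}(\Phi_j,\theta\Phi_l)\Big).
\end{equation*}
Each of $\Phi^{\rm c},\Phi^{\rm s}$ is supported in an interval of length $\frac34y$, and their squared norms add up to one. By Lemma \ref{lem:comm},
\begin{equation*}
B(y)^2\leq B\big(\tfrac34y\big)^2+C\sqrt v\,B(y)+C.
\end{equation*}
As $B(y)$ is finite and $v\geq1$, this implies $B(y)\leq B(\frac34y)+C\sqrt v$. We iterate until the length is at most $1/N$, where $B\leq1$ by \eqref{t:3}.
\end{proof}

\subsection{Proof of the upper bound \eqref{e:6}}
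Let $b$ be a polynomial of degree at most $d$ with $\|b\|_\infty\leq1-\eta$. In the notation of Section \ref{sec:2}, put
\begin{equation*}
\Theta_n(z)=U_0DU_1\cdots DU_n=T_0\cdots T_nD^n,\qquad V_n=\Theta_n(1),\qquad E=\operatorname{diag}(1,0).
\end{equation*}
For $n\leq x\leq n+1$ and $0\leq n\leq d$ define
\begin{equation*}
R(x,\zeta)=\Theta_n(\e^{\im\zeta})\,\e^{\im\zeta(x-n)E}\,V_n^{-1}.
\end{equation*}
This function is continuous in $x$. It solves \eqref{t:1} with $N=d+1$ and $P=V_nEV_n^{-1}$ on $(n,n+1)$.

The second column of $R(N,\zeta)V_d$ is $(b,a^*)^{\mathsf T}$, evaluated at $\e^{\im\zeta}$. By the minimum principle, $|a^*|^2\geq\eta$ in the unit disk. Hence \eqref{t:2} holds with $v=\ln(\e/\eta)$.

Regard $\Phi$ from \eqref{p:1} as a function of $\theta\in[-\pi,\pi]$, where $z=\e^{\im\theta}$. By \eqref{e:3}, $|\Phi|\leq\sqrt2\,|g|/\eta$. The $(1,2)$ entry of $V_n^{-1}M_\Phi(x)V_n$ equals $2\pi y_n^+$ at $x=n$ and, if $n<d$, equals $2\pi y_{n+1}^-$ at $x=n+1$. Since $P$ is constant on $(n,n+1)$, the squared moduli of both numbers are at most
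\begin{equation*}
\sup_{n<x<n+1}|[P,M_\Phi]|^2\leq2\int_n^{n+1}\Big(|[P,M_\Phi]|^2+|[P,M_{\theta\Phi}]|^2\Big)\d x,
\end{equation*}
where we used \eqref{t:3}. Also $|y_0^-|\leq\int_\T|\Phi|$. Summing over $n$, and using \eqref{p:6} and Proposition \ref{prop:bessel}, we obtain
\begin{equation*}
\|\dot\psi\|_{\ell^2}\leq C\big(1+B(2\pi)\big)\|\Phi\|_2\leq\frac C\eta\sqrt{\ln\frac\e\eta}\,\ln(d+2)\,\|g\|_2.
\end{equation*}
The admissible polynomials $b$ form a convex set, so \eqref{e:6} follows by integration.

\section{More on the logarithm -- proof of \eqref{e:7} and Proposition \ref{prop:sym}}\label{sec:4}
\subsection{A solvable family}
For $q\in L^1(\mathbb{R})$ and $\xi\in\mathbb{R}$ consider the continuous analogue of \eqref{e:1},
\begin{equation}\label{m:1}
\mathsf G'=\mathsf GW,\qquad W=\begin{pmatrix}0&q(x)\e^{\im\xi x}\\-\bar q(x)\e^{-\im\xi x}&0\end{pmatrix},\qquad\mathsf G(-\infty)=I,
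\end{equation}
and let $(\mathsf a(\xi),\mathsf b(\xi))$ be the first row of $\mathsf G(+\infty)$. For an integer $\mu\geq2$ and $0<\nu<\mu$ we take the chirped hyperbolic secant
\begin{equation}\label{m:2}
q_\nu(x)=\sqrt{\nu(2\mu-\nu)}\,\e^{\im\chi(\nu)}\Big(2\cosh\frac x2\Big)^{-1-2\im\mu},\qquad\chi(\nu)=\Im\Big(\ln\Gamma(1+\im\nu)+\ln\Gamma\big(1+\im(2\mu-\nu)\big)\Big).
\end{equation}
Its scattering data are known explicitly \cite{TV}. In Appendix \ref{appA} we show that
\begin{equation}\label{m:3}
\mathsf b_\nu=\lambda_\nu\mathsf b_*,\qquad\lambda_\nu=\left(1-\frac{\cosh^2\pi(\mu-\nu)}{\cosh^2\pi\mu}\right)^{\frac12},\qquad|\mathsf b_*(\xi)|^2=\frac{\cosh2\pi\mu+1}{\cosh2\pi\mu+\cosh2\pi\xi},
\end{equation}
where $\mathsf b_*$ does not depend on $\nu$. We also show there that $\mathsf a_\nu$ has a continuous logarithm on $\mathbb{R}$ which vanishes at $\pm\infty$.

From \eqref{m:3} we read off $|\mathsf b_*|\leq1$ and $\int|\mathsf b_*|^2\d\xi\leq C\mu$, as well as
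\begin{equation}\label{m:4}
1-\e^{-2\pi\nu}-3\e^{-\pi\mu}\leq\lambda_\nu^2\leq1-\e^{-2\pi\nu},\qquad0\leq\frac{\d}{\d\nu}\lambda_\nu^2\leq2\pi\e^{-2\pi\nu}.
\end{equation}
On the other hand, $\Re(\Gamma'/\Gamma)(1+\im u)=\ln(1+u)+\mathcal{O}(1)$ for $u\geq0$. Hence
\begin{equation}\label{m:5}
\frac{\d\chi}{\d\nu}=-\ln\frac{\mu}{1+\nu}+\mathcal{O}(1),\qquad\text{uniformly for }0<\nu<\mu.
\end{equation}
Thus a change of $\nu$ of size $1/\ln\mu$ can reverse the sign of $q_\nu$ while hardly affecting $\mathsf b_\nu$.

\subsection{Passage to the circle}
Put $h=\mu^{-8}$, and define a real sequence by
\begin{equation}\label{m:6}
\psi_n^\nu=2h\,\Re\big(\im^{-n}q_\nu(nh)\big)\quad\text{for }|n|\leq\mu^9,\qquad\psi_n^\nu=0\quad\text{otherwise}.
\end{equation}
Let $(a_\nu,b_\nu)$ be its transform \eqref{e:1}. Both functions have real coefficients, so their values on the lower semicircle are the conjugates of those on the upper one.

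\begin{lem}\label{lem:disc}
There is an absolute constant $C$ such that
\begin{equation*}
\big|a_\nu(\im\e^{\im h\xi})-\mathsf a_\nu(\xi)\big|+\big|b_\nu(\im\e^{\im h\xi})-\mathsf b_\nu(\xi)\big|\leq C\mu^{-5}\qquad\text{for }|h\xi|\leq\tfrac\pi2,
\end{equation*}
and $|\mathsf a_\nu(\xi)-1|\leq C\mu^{-5}$ for $|h\xi|\geq\frac\pi2$.
\end{lem}

\begin{proof}
Write $q=q_\nu$. Then $\|q\|_1+\|q\|_\infty\leq C\mu$ and $\|q'\|_1\leq C\mu^2$. An integration by parts gives, for every interval $J$,
\begin{equation}\label{m:7}
\Big|\int_Jq(x)\e^{\im\xi x}\d x\Big|\leq\frac{C\mu^2}{|\xi|}.
\end{equation}
Let $\widetilde{\mathsf G}$ solve \eqref{m:1} with another integrable skew-Hermitian coefficient $\widetilde W$. We integrate $(\widetilde{\mathsf G}\mathsf G^{-1})'=\widetilde{\mathsf G}(\widetilde W-W)\mathsf G^{-1}$ by parts and use unitarity. This gives
\begin{equation}\label{m:8}
\big|\widetilde{\mathsf G}(+\infty)-\mathsf G(+\infty)\big|\leq\big(1+\|W\|_1+\|\widetilde W\|_1\big)\sup_x\Big|\int_{-\infty}^x(\widetilde W-W)\Big|.
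\end{equation}
The choice $\widetilde W=0$, together with \eqref{m:7}, proves the second claim.

For the first claim let $z=\im\e^{\im h\xi}$. Let $\widetilde W$ be the off-diagonal step function whose $(1,2)$ entry is $h^{-1}\psi_n^\nu z^n$ on $[nh,(n+1)h)$. Then $\widetilde{\mathsf G}(+\infty)=G(z)$ and $\|\widetilde W\|_1\leq C\mu$. For $|n|\leq\mu^9$,
\begin{equation*}
\psi_n^\nu z^n=\sigma\int_{nh}^{(n+1)h}q(nh)\e^{\im\xi x}\d x+h\,\bar q(nh)\big(-\e^{\im h\xi}\big)^n,\qquad\sigma=\frac{\im h\xi}{\e^{\im h\xi}-1}=1+\mathcal{O}(h|\xi|).
\end{equation*}
Since $|1+\e^{\im h\xi}|\geq\sqrt2$, summation by parts bounds all partial sums of the last term by $Ch\mu^2$. In the partial sums of the first term, replacing $q(nh)$ by $q(x)$ costs at most $Ch\mu^2$. By \eqref{m:7}, so does replacing $\sigma$ by $1$. An incomplete cell contributes at most $Ch\mu$, and the region $|x|\geq\mu$ at most $C\mu\e^{-\mu/2}$. Hence the right side of \eqref{m:8} is at most $Ch\mu^3=C\mu^{-5}$.
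\end{proof}

\subsection{Proof of the lower bound \eqref{e:7}}
From now on constants may depend on $\eta_0$. Let $0<\eta\leq\eta_0$ and $d\geq d_0\eta^{-9}$, and put $\mu=\lfloor(d/3)^{1/9}\rfloor$. By the choice of $d_0$, we may assume that $\mu\eta$ is as large as we please. Define $\nu$ by
\begin{equation*}
\e^{-2\pi\nu}=1-(1-\eta)^4\in[\eta,4\eta].
\end{equation*}
Then $\nu$ is comparable to $\ln(\e/\eta)$, and $1+\nu\leq\sqrt\mu$. By \eqref{m:5}, the derivative of $\chi$ is at most $-\frac13\ln\mu$ on $(0,\nu]$. So there is $\tilde\nu\in(0,\nu)$ with
\begin{equation*}
\chi(\tilde\nu)=\chi(\nu)+\pi,\qquad\nu-\tilde\nu\leq\frac{3\pi}{\ln\mu}\leq1.
\end{equation*}

We first check that $\psi^\nu$ and $\psi^{\tilde\nu}$ are admissible. For both parameters, \eqref{m:4} gives $|\mathsf b|\leq(1-\eta)^2$ and $|\mathsf a|^2\geq\eta$. Lemma \ref{lem:disc} then yields $|b|\leq1-\eta$ on $\T$. It also yields $|a/\mathsf a-1|<\frac12$ on the upper semicircle, and $|\mathsf a-1|<\frac12$ for $|h\xi|\geq\frac\pi2$.

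The logarithm of $\mathsf a$ vanishes at $\pm\infty$. Hence the increments of $\arg\mathsf a$ and of $\arg(a/\mathsf a)$ over $|h\xi|\leq\frac\pi2$ are each smaller than $\frac\pi3$ in modulus. The increment of $\arg a$ along $\T$ is therefore smaller than $\frac{4\pi}3$ in modulus, and so it is zero. Thus $a^*$ has no zeros in $|z|\leq1$, which means that $\psi^\nu=\psi(b_\nu)$ and $\psi^{\tilde\nu}=\psi(b_{\tilde\nu})$.

By \eqref{m:4} we have $\lambda_\nu\geq c$ and
\begin{equation*}
0\leq\lambda_\nu-\lambda_{\tilde\nu}\leq\frac{\lambda_\nu^2-\lambda_{\tilde\nu}^2}{\lambda_\nu}\leq\frac{C\eta}{\ln\mu}.
\end{equation*}
Combining this with \eqref{m:3} and Lemma \ref{lem:disc},
\begin{equation}\label{m:9}
\|b_\nu-b_{\tilde\nu}\|_2\leq C\sqrt{h\mu}\,(\lambda_\nu-\lambda_{\tilde\nu})+C\mu^{-5}\leq C\sqrt{h\mu}\,\frac{\eta}{\ln\mu}.
\end{equation}
In the last step we used $\sqrt{h\mu}=\mu^{-7/2}$ and $\eta\geq1/\mu$.

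On the other hand, $\psi^{\tilde\nu}$ is a negative multiple of $\psi^\nu$. For $|nh|\leq1$, the number $w=\im^{-n}q_\nu(nh)$ satisfies $|w|^2\geq c\mu\nu$, and
\begin{equation*}
\psi_n^\nu=2h\Re w,\qquad\psi_{n+1}^\nu=2h\big(\Im w+\mathcal{O}(h\mu|w|)\big).
\end{equation*}
Thus $(\psi_n^\nu)^2+(\psi_{n+1}^\nu)^2\geq ch^2\mu\nu$. Summing over these $n$,
\begin{equation}\label{m:10}
\|\psi^\nu-\psi^{\tilde\nu}\|_{\ell^2}\geq\|\psi^\nu\|_{\ell^2}\geq c\sqrt{h\mu\nu}.
\end{equation}
After a shift both sequences are supported in $[1,d]$. Dividing \eqref{m:10} by \eqref{m:9} gives $\Lambda(d,\eta)\geq c\eta^{-1}\sqrt\nu\ln\mu$. This is \eqref{e:7}, and Theorem \ref{theo:2} is proved.

\subsection{Proof of Proposition \ref{prop:sym}}
A shift shows that $\Lambda_{\rm sym}(d,\eta)\leq\Lambda(2d,\eta)$, so only the lower bound needs proof. Run the preceding construction with the margin $\frac12(1+\eta)$. For large $d$ it gives real sequences $\psi,\tilde\psi$ supported in $[1,d]$. Their transforms $(\gamma,\kappa)$ and $(\tilde\gamma,\tilde\kappa)$ satisfy
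\begin{equation}\label{m:11}
|\kappa|,|\tilde\kappa|\leq\tfrac12(1-\eta),\qquad\|\psi-\tilde\psi\|_{\ell^2}\geq c(\eta)\ln d\;\|\kappa-\tilde\kappa\|_2>0,
\end{equation}
and $\gamma^*,\tilde\gamma^*$ have no zeros in $|z|\leq1$.

By \eqref{p:8}, the even extension of $\psi$ has the transform
\begin{equation*}
a^*=(\gamma^*)^2-\kappa^2,\qquad b=2\Re(\gamma\kappa).
\end{equation*}
Here $b$ is a real even trigonometric polynomial of degree at most $d$, and $|b|\leq1-\eta$. Since $|\kappa|<|\gamma|$ on $\T$, Rouch\'e's theorem shows that $a^*$ has no zeros in $|z|\leq1$. So the even extension of $\psi$ is $\psi(b)$, and likewise that of $\tilde\psi$ is $\psi(\tilde b)$.

The functions $\ln\gamma^*$ and $\ln\tilde\gamma^*$ are analytic in the disk, real at the origin, and have nonpositive real parts. Therefore
\begin{equation*}
\|\gamma-\tilde\gamma\|_2\leq\|\ln\gamma^*-\ln\tilde\gamma^*\|_2\leq\sqrt2\,\big\|\ln|\gamma|-\ln|\tilde\gamma|\big\|_2\leq\|\kappa-\tilde\kappa\|_2.
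\end{equation*}
The last step holds because the slope of $\frac12\ln(1-u^2)$ on $[0,\frac12]$ is at most $\frac23$ in modulus. It follows that $\|b-\tilde b\|_2\leq3\|\kappa-\tilde\kappa\|_2$, and \eqref{m:11} gives $\Lambda_{\rm sym}(d,\eta)\geq\frac13c(\eta)\ln d$.

\begin{appendix}
\section{Explicit form of $\mathsf a_\nu$ and $\mathsf b_\nu$}\label{appA}
We repeat the hypergeometric reduction of \cite{TV} in our normalization. Put
\begin{equation*}
A=\sqrt{\nu(2\mu-\nu)},\qquad t=\frac1{1+\e^{-x}},\qquad p_\pm=\tfrac12+\im(\mu\pm\xi).
\end{equation*}
For the potential \eqref{m:2}, the first row $(u,w)$ of $\mathsf G$ satisfies
\begin{equation*}
\frac{\d u}{\d t}=-A\e^{-\im\chi}\,t^{-p_+}(1-t)^{-p_-}\,w,\qquad\frac{\d w}{\d t}=A\e^{\im\chi}\,t^{p_+-1}(1-t)^{p_--1}\,u,
\end{equation*}
with $(u,w)=(1,0)$ at $t=0$. Eliminating $w$, we find
\begin{equation*}
t(1-t)u_{tt}+\big(p_+-(1+2\im\mu)t\big)u_t+A^2u=0,\qquad u={}_2F_1\big(\im\nu,\im(2\mu-\nu);p_+;t\big).
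\end{equation*}
The behavior of ${}_2F_1$ and of its derivative as $t\uparrow1$ (\cite{NIST}, \S15.4(ii) and \S15.5(i)) gives
\begin{equation*}
\mathsf a_\nu=\frac{\Gamma(p_+)\,\Gamma(p_+-2\im\mu)}{\Gamma(p_+-\im\nu)\,\Gamma(p_+-2\im\mu+\im\nu)},\qquad\mathsf b_\nu=\frac{A\e^{\im\chi}\,\Gamma(p_+)\Gamma(p_-)}{\Gamma(1+\im\nu)\,\Gamma\big(1+\im(2\mu-\nu)\big)}.
\end{equation*}
All four arguments in $\mathsf a_\nu$ have real part $\frac12$. The corresponding combination of the functions $\ln\Gamma$ is thus a continuous logarithm of $\mathsf a_\nu$. By Stirling's formula it tends to zero as $\xi\to\pm\infty$.

In $\mathsf b_\nu$, the factor $\e^{\im\chi}$ cancels the argument of the denominator. We now use
\begin{equation*}
\big|\Gamma(\tfrac12+\im u)\big|^2=\frac{\pi}{\cosh\pi u},\qquad\big|\Gamma(1+\im u)\big|^2=\frac{\pi u}{\sinh\pi u},\qquad\sinh\pi\nu\,\sinh\pi(2\mu-\nu)=\cosh^2\pi\mu-\cosh^2\pi(\mu-\nu).
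\end{equation*}
These identities give \eqref{m:3} with $\mathsf b_*=\pi^{-1}\cosh(\pi\mu)\,\Gamma(p_+)\Gamma(p_-)$.
\end{appendix}

\end{document}
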